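# Critical Temperature of the Chiral Quark Model beyond Mean Field: A Proof of the $1/N_c$ Shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Nambu–Jona-Lasinio model with exact $U(N_f)_L\times U(N_f)_R$ symmetry on a thermal lattice, keeping the full quark determinant and all meson fluctuations. The regularization gives the quark interaction a nonzero range and places a fixed bound on the auxiliary field. For a large but finite number of colors we prove that the chiral transition occurs at $T_c=T_0+T_1/N_c+O(N_c^{-4/3})$. Here $T_0$ solves the gap equation and $T_1$ is given by an explicit two-loop integral, which we show to lower the critical temperature. Below this window there is long-range order, and above it correlations decay exponentially. We also obtain the temperature dependence of the vacuum expectation value, the quark condensate and the chiral susceptibility with controlled errors, and two-sided bounds on the pion decay constant.

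## I. Introduction

The restoration of chiral symmetry is a central phenomenon in hot QCD, and much of our understanding of it comes from models of the Nambu–Jona-Lasinio (NJL) type [1]. Huang and Wu [2] treated the two-flavor model without axial anomaly. They kept the leading terms of the quark loop, neglected meson fluctuations, and read off $T_c$ from a gap equation. By assuming that the inverse four-quark coupling vanishes with the order parameter, they arrived at a common law $(T_c-T)^{1/2}$ for several observables.

Meson loops have been included at order $1/N_c$ [3–5], in self-consistent approximations [6], and by the functional renormalization group [7]. These treatments carry no error bound, and the strict expansion is infrared singular at the transition. Scaling arguments suggest that mean-field behavior fails in a region which shrinks with $N_c$ [8]. The corresponding crossover was derived formally for a Yukawa model with discrete symmetry [9]. Without the anomaly, even the order of the transition is debated [10].

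Rigorous results concern the existence of the broken phase. They cover strong coupling [11,12] and the discrete symmetry of the two-dimensional Gross–Neveu model at large $N$ [13,14]. Correlation inequalities control the approach to criticality in $\phi^4$ theories with one or two components [15], but they are not available for a matrix field with a quark determinant. To our knowledge, no previous proof locates the chiral transition beyond mean field.

In this paper we prove

$$T_c=T_0+\frac{T_1}{N_c}+O(N_c^{-4/3}),\qquad T_1<0,$$

for the regularized model of Sec. II. The coefficient $T_1$ is the one that a single meson loop suggests. What is new is that the untruncated theory changes phase there, with an error smaller than the shift.

We use the Helffer–Sjöstrand method [16] above the transition and the infrared bound [17] below it. Combining that bound with integration by parts goes back to Ref. [18]. The main new step is a lower bound on the Helffer–Sjöstrand form that recovers the exact one-loop meson mass in a region where the action is not convex.

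## II. Outline on the Chiral Quark Model on a Thermal Lattice

Write $N=N_c$. Let $\Lambda=\mathbb Z_{N_t}\times\mathbb Z_L^3$, with $N_t,L\ge4$ even. The spatial spacing is 1 and the temporal spacing is $a_t=1/(N_tT)$. Put $\xi_0=1/a_t$ and $\xi_i=1$.

The meson field $\Phi_x$ is a complex $N_f\times N_f$ matrix. We view it as a vector in $\mathbb R^n$, $n=2N_f^2$, with $\Phi\cdot\Phi'=\mathrm{Re\,tr}\,\Phi^\dagger\Phi'$. The action is

$$S=a_t\sum_x\Big[\sum_{c=1}^N\bar q_c(\gamma\cdot\nabla^s+M_x)q_c+N\big(Z|\nabla\Phi_x|^2+\mu^2|\Phi_x|^2\big)\Big],\qquad M_x=\Phi_xP_R+\Phi_x^\dagger P_L .\tag{1}$$

Here $\nabla^s$ and $\nabla$ are the symmetric and forward lattice derivatives. Quarks are antiperiodic in all directions. Their doublers cancel the anomaly, so $U(N_f)_L\times U(N_f)_R$ is exact.

For $Z=0$ and $N_f=2$, Eq. (1) is the lattice form of the starting Lagrangian of Ref. [2] in the chiral limit, with $\mu_f^2=N\mu^2$. We add two regulators, both independent of $N$:

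- We take any $Z>0$. This gives the four-quark interaction a nonzero range.
- We integrate over $|\Phi_x|\le\rho$, with $\rho$ small and fixed. Neither $T_0$ nor $T_1$ depends on $\rho$.

After the quarks are integrated out, the weight is $e^{-N\mathcal S}$, with

$$\mathcal S=a_t\sum_x\big(Z|\nabla\Phi_x|^2+\mu^2|\Phi_x|^2\big)-\ln\det(1+GM),\tag{2}$$

$$G=\gamma\cdot g,\qquad g_\mu(x)=\int_p e^{ip\cdot x}\,\frac{-is_\mu}{s^2},\qquad s_\mu=\xi_\mu\sin p_\mu .$$

The symbol $\int_p$ means $N_t^{-1}\sum_{p_0}\int d^3p/(2\pi)^3$ with fermionic frequencies, and $\int_k$ is its bosonic counterpart. We always let $L\to\infty$ at fixed $N$, so the difference between momentum sums and integrals can be absorbed in the error terms.

Since $s^2$ is bounded away from zero, $|g(x)|\le Ce^{-8\alpha|x|}$ for some $\alpha>0$. The loop series for the logarithm and for its derivatives therefore converges for small $\rho$. In a loop through $x$, the other vertices can be summed with a spare factor $e^{-8\alpha d}$, where $d$ is their greatest distance from $x$. We refer to this as the decay of the loops.

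Odd loops vanish because $G$ anticommutes with $\gamma_5$. Complex conjugation of an even loop replaces $\Phi$ by $\Phi^\dagger$. So does conjugation by the unitary $\gamma_1(-1)^{x_0+x_2+x_3}$, which commutes with $G$. Hence $\mathcal S$ is real and $e^{-N\mathcal S}$ defines a probability measure.

Let $\phi=|\Lambda|^{-1}\sum_x\Phi_x$ be the constant mode. Infinite-volume statements refer to any limit point of the joint law of $(\phi,\Phi)$. Let $\mathcal Z(j)$ be the partition function with $\Phi\to\Phi+j$ in the quark term only. The vacuum expectation value $v$, the condensate per flavor $\mathcal C=|\langle\bar qq\rangle|$ and the susceptibility are defined by

$$v^2=\frac{\langle|\phi|^2\rangle}{N_f},\qquad \mathcal C^2=\lim_{L\to\infty}\frac{\partial_j\cdot\partial_j\mathcal Z(0)}{N_fa_t^2|\Lambda|^2\mathcal Z(0)},\qquad \chi=\sum_x\langle\Phi_0\cdot\Phi_x\rangle .\tag{3}$$

The decay constant is defined by the pole of the $N_f^2$ Goldstone modes in the static correlator:

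$$\Gamma(k)=\sum_xe^{ik\cdot x}\langle\Phi_0\cdot\Phi_x\rangle\simeq\frac{2N_f^2v^2}{a_tf_\pi^2\,\mathbf k^2},\qquad k_0=0,\ \mathbf k\to0 .\tag{4}$$

Our bounds hold for both the upper and the lower limit in (4).

## III. Derivation of the Effective Meson Potential and the Critical Temperature

Write $\mathcal S=\mathcal S_2+\mathcal S_4+\cdots$ by powers of $\Phi$, and put $\delta_z\Phi_x=\Phi_{x+z}-\Phi_x$. The Dirac trace gives

$$\tfrac12\mathrm{Tr}(GM)^2=-2\sum_{x,y}|g(x-y)|^2\,\Phi_x\cdot\Phi_y .$$

Therefore

$$\mathcal S_2=\sum_x\big(r|\Phi_x|^2+\tfrac12e_x\big),\qquad e_x=\sum_zJ(z)|\delta_z\Phi_x|^2,\tag{5}$$

$$r=a_t\mu^2-2\int_p\frac1{s^2},\qquad J(z)=2|g(z)|^2+a_tZ\sum_\nu\xi_\nu^2(\delta_{z,\hat\nu}+\delta_{z,-\hat\nu}).$$

The gradient term equals $\Phi\cdot E\Phi$, where $E(k)=\sum_zJ(z)(1-\cos k\cdot z)$ is comparable to $k^2$. Put $D=E^{-1}$.

The mean-field temperature $T_0$ solves the gap equation $r=0$, that is,

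$$\mu^2=I(T_0),\qquad I(T)=2T\sum_{p_0}\int\frac{d^3p}{(2\pi)^3}\frac1{s^2}.\tag{6}$$

We take a solution with $r'\equiv r'(T_0)=-a_tI'(T_0)>0$. This holds whenever $N_tT_0\sin(\pi/N_t)>\sqrt3$, because every term of $I$ then decreases. It also holds at any given $T_0$ for large $N_t$, where the frequency sum tends to the usual hyperbolic tangent.

Next we average $\mathcal S_4=\frac14\mathrm{Tr}(GM)^4$ over $\Phi=\phi+\eta$, where $\eta$ is Gaussian with covariance $D/2N$ per real component. The factors $\Phi$ and $\Phi^\dagger$ alternate around the loop, so only adjacent fields contract. Each of the four contractions replaces one $G(x)$ by $(N_f/N)D(x)G(x)$. Adding $r|\phi|^2$ and dropping a constant, we obtain the potential per site

$$\mathcal V(\phi)=-t|\phi|^2+\lambda\,\mathrm{tr}(\phi^\dagger\phi)^2,\qquad t=-r-\frac hN,\tag{7}$$

$$\lambda=\int_p\frac1{s^4},\qquad h=4N_f\int_k\int_p\frac{s(p)\cdot s(p+k)}{E(k)\,s(p)^4\,s(p+k)^2}.\tag{8}$$

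So far $\mathcal V$ is only a definition. Appendix C shows that $h>0$. Set

$$T_*=T_0+\frac{T_1}N,\qquad T_1=-\frac{h(T_0)}{r'}<0,\qquad \epsilon=|T-T_*|+\frac1N .\tag{9}$$

Then $r=O(\epsilon)$ and $t=r'(T_*-T)+O(\epsilon^2)$.

**Theorem.** Fix $N_f$, $N_t$, $Z>0$ and $T_0$ as above. For every sufficiently small $\rho$ there are $\delta,N_0,c,C>0$ such that the following holds for $N\ge N_0$ and $|T-T_0|\le\delta$.

**(a) Restoration.** If $T\ge T_*+CN^{-4/3}$, then $v=\mathcal C=0$, and $\langle\Phi_0\cdot\Phi_x\rangle$ decays exponentially at a rate of at least $c\sqrt{T-T_*}$. Moreover
$$\frac{N_f^2}{N\chi}=r'(T-T_*)+O(\epsilon^{4/3}).$$

**(b) Breaking.** If $T\le T_*-CN^{-4/3}$, then $v^2\ge c(T_*-T)$ and $\mathcal C>0$.

**(c) Order parameter.** Put $v_*^2=r'\max(T_*-T,0)/2\lambda$. At all these temperatures, including the window between (a) and (b),
$$\big\langle|\phi^\dagger\phi-v_*^2\mathbb 1|\big\rangle\le C\epsilon^{17/15},\qquad \mathcal C=2N\mu^2\big(v+O(\epsilon^{3/2})\big).$$

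**(d) Decay constant.** If $T\le T_*-1/N$, then $cN(T_*-T)\le f_\pi^2\le CN(T_*-T)$.

The next three sections give the proof.

## IV. Chiral Symmetry Restoration above the Critical Temperature

Let $\partial_x=\partial/\partial\Phi_x$, and let $\mathcal S''$ be the Hessian. For smooth functions $u_x(\Phi)\in\mathbb R^n$ with $\sum_x\langle|u_x|^2\rangle=1$, define

$$\mathcal Q(u)=\mathsf I+\langle u\cdot\mathcal S''u\rangle,\qquad \mathsf I=\frac1N\sum_{x,y}\langle|\partial_yu_x|^2\rangle .\tag{10}$$

A positive lower bound on $\mathcal Q$ implies exponential decay (Appendix A). Since $r<0$ at $T_*$, no pointwise bound on $\mathcal S''$ can provide one. We show instead that the weight $|u|^2$ cannot suppress the meson fluctuations without a greater cost in $\mathcal Q$.

In this section $C$ is independent of $\rho$, while $C_\rho$ may depend on it. We take $|r|\le\rho^2$ and $N$ large. Let $w(z)\propto e^{-\alpha|z|}$ have unit sum, and define

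$$[F]_x=\sum_zw(z)F_{x+z},\qquad \omega_x=[\,|u|^2]_x,\qquad \langle\!\langle F\rangle\!\rangle=\sum_x\langle\omega_xF_x\rangle .$$

The quantities to be controlled are

$$\mathsf G=2\langle u\cdot Eu\rangle,\quad \mathsf A=\langle\!\langle|\Phi|^4\rangle\!\rangle,\quad \mathsf B_2=\langle\!\langle e\rangle\!\rangle,\quad \mathsf B_4=\sum_{|z|=1}\langle\!\langle|\delta_z\Phi|^4\rangle\!\rangle,$$

$$\mathsf X=\mathsf I+\mathsf G+\mathsf A+N^{-4/3}.$$

Translating a positive function by $z$ inside $\langle\!\langle\cdot\rangle\!\rangle$ costs at most a factor $e^{\alpha|z|}$. A difference $\delta_z$ is a sum of $|z|$ nearest-neighbor differences. The decay of the loops absorbs both costs, and we use this without further comment.

**The Hessian.** In $\mathcal S_4$, place the first vertex at $x$ and write each other field as $\Phi_x+\delta_z\Phi_x$. The terms without a difference sum to $\lambda\,\mathrm{tr}(\Phi_x^\dagger\Phi_x)^2$. The kernel is a product of four odd functions $g$, so it is even under reversal of all the $z$. The terms with one difference are therefore combinations of

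$$\sum_xF(\Phi_x)\cdot(\delta_z+\delta_{-z})\Phi_x=-\sum_x\delta_zF(\Phi_x)\cdot\delta_z\Phi_x,$$

with $F$ cubic. Thus every nonlocal monomial contains at least two differences.

Differentiate twice along $u$, and write each $u_y$ as $u_x$ plus a difference. The terms with no difference of $u$ are $\sum_xq_x(u_x;\Phi)$, where $q_x$ is quadratic in each argument:

$$q_x(u;\Phi)=\lambda\big(2|\Phi_x^\dagger u+u^\dagger\Phi_x|^2+4|u\Phi_x^\dagger|^2\big)+q'_x,\qquad |q'_x|\le C|u|^2[e]_x .\tag{11}$$

The other terms are bounded by sums of $|u_x||\delta u||\Phi|^2$ and $\rho^2|\delta u|^2$. Loops with six or more vertices contribute at most $C\mathsf A$. By Young's inequality, for small $\rho$,

$$\mathcal Q(u)\ge2r+\mathsf I+\tfrac12\mathsf G+\sum_x\langle q_x(u_x;\Phi)\rangle-C\mathsf A .\tag{12}$$

For constant $u$, $\sum_xq_x$ is exactly the second derivative of $\mathcal S_4$. By Sec. III, the Gaussian averages of $q_x$ and $e_x$ with covariance $D/2N$ are therefore

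$$\overline{q_x}=\frac{2h}N|u|^2,\qquad \overline{e_x}=\frac nN .\tag{13}$$

**An upper bound on the fluctuations.** Put $f_y=|\Phi_y|^{2j}\Phi_y$ with $j=0$ or $1$. The vector field $\omega_yf_y$ points outward at $|\Phi_y|=\rho$. The divergence theorem and the Cauchy–Schwarz inequality give

$$\langle\!\langle f\cdot\partial\mathcal S\rangle\!\rangle\le\frac{n+2j}N\langle\!\langle|\Phi|^{2j}\rangle\!\rangle+2\sqrt{\mathsf I/N}\,\langle\!\langle|f|^2\rangle\!\rangle^{1/2}.\tag{14}$$

On the left, the gradient term is the expectation of

$$2\sum_y\omega_yf_y\cdot(E\Phi)_y=\sum_{y,z}J(z)\Big[\omega_y\,\delta_zf_y+\tfrac12\delta_z\omega_y\,(f_y+f_{y+z})\Big]\cdot\delta_z\Phi_y ,\tag{15}$$

in which $|\delta_z\omega_y|\le[\,|\delta_zu|^2]_y^{1/2}\big(\omega_y^{1/2}+\omega_{y+z}^{1/2}\big)$.

Take $j=1$ first. Since $(|a|^2a-|b|^2b)\cdot(a-b)\ge\frac14|a-b|^4$, the first part of (15) gives at least $c\mathsf B_4$. The second is bounded by $C\rho^2\sqrt{\mathsf{GA}}$, and the rest of $\mathcal S$ by $C\rho^2\mathsf A$. The right side of (14) is at most $C\sqrt{\mathsf A}/N+2\rho\sqrt{\mathsf{IA}/N}\le CN^{-1/3}\mathsf X$. Hence

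$$\mathsf B_4\le C\rho^2\mathsf X .\tag{16}$$

Now take $j=0$. The terms of (14) are as follows.

- The first part of (15) gives $\mathsf B_2$. The second is bounded by $C\sqrt{\mathsf G}\,(\mathsf{AB}_4)^{1/4}$.
- The local quartic term gives at least $4\lambda\mathsf A/N_f$. The remaining quartic and higher terms are bounded by $C\mathsf A^{3/4}\mathsf B_4^{1/4}+C\rho^2\mathsf A$.
- The mass term is bounded by $2|r|\sqrt{\mathsf A}\le\rho\mathsf A+r^2/\rho$.
- The last term of (14) is at most $2N^{-1/2}\mathsf X^{3/4}\le2N^{-1/6}\mathsf X$.

Inserting (16), we obtain

$$\mathsf B_2+\frac{4\lambda}{N_f}\mathsf A\le\frac nN+C\sqrt\rho\,\mathsf X+\frac{r^2}\rho .\tag{17}$$

The leading term $n/N$ is exactly the Gaussian value in (13).

**A lower bound on the fluctuations.** By (11), for a large constant $K$ the form

$$p_x(u;\Phi)=q_x(u;\Phi)+K|u|^2[e]_x$$

is nonnegative for all $\Phi$, with no restriction on its size. It is a combination of monomials $u^au^{a'}\Phi^b_{x+z}\Phi^{b'}_{x+z'}$ whose coefficients decay exponentially in $z$ and $z'$.

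Let $\psi_y=\psi(\Phi_y)\in[0,1]$ be smooth, equal to 1 for $|\Phi_y|\le\rho/2$ and to 0 near the boundary. Define

$$\zeta_y=\psi_y\partial_y\mathcal S-\frac1N\partial_y\psi_y,\qquad Y=\tfrac12D_\kappa\zeta,\qquad D_\kappa=(E+\kappa^2)^{-1}.\tag{18}$$

Integration by parts gives

$$\langle\zeta_yF\rangle=\frac1N\langle\psi_y\partial_yF\rangle .\tag{19}$$

The function $1-\psi_y$ and its derivatives are bounded by $C_\rho|\Phi_y|^2$. Consequently

$$\psi_y\partial_y\zeta_{y'}=2E(y-y')\mathbb 1+R_{yy'},\qquad \sum_{y'}\big(|R_{yy'}|+|R_{y'y}|\big)\le C_\rho\big(|r|+[\,|\Phi|^2]_y\big).$$

Since $p_x(u_x;\Phi-Y)\ge0$, the associated bilinear form satisfies

$$p_x(\Phi,\Phi)\ge2p_x(\Phi,Y)-p_x(Y,Y).$$

Average this, sum over $x$, and apply (19) to one factor $Y$ in each term. When the derivative acts on the other field, the leading parts combine into the covariance $(2D_\kappa-D_\kappa ED_\kappa)/2N$. At every separation this differs from $D/2N$ by at most

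$$\frac1{2N}\int_k\frac{\kappa^4}{E(E+\kappa^2)^2}\le\frac{C\kappa}N .$$

By (13), these parts sum to $(2h+Kn)/N+O(\kappa/N)$.

For the other parts we use the three-dimensional bounds

$$|D_\kappa(y)|\le C,\qquad \sum_yD_\kappa(y)^2\le \frac C\kappa,\qquad \sum_y|y|^2D_\kappa(y)^2\le \frac C{\kappa^3}.$$

We also use $|u_x|^2\le2|u_{x+z}|^2+2|\delta_zu_x|^2$, which gives

$$\sum_x\langle|u_x|^2|\Phi_{x+z}|^2\rangle\le C\big(\sqrt{\mathsf A}+|z|^2\mathsf G\big).$$

Choose $1/\kappa=\theta N^{1/3}$ with a small constant $\theta$, and note that $\sqrt{\mathsf A}\le N^{2/3}\mathsf X$. Apart from a factor $C_\rho(1+|z|^2+|z'|^2)$, each monomial has three kinds of error.

1. The terms containing $R$ or $1-\psi$ are bounded by
$$\frac1N\Big(\frac{|r|+\sqrt{\mathsf A}}\kappa+\frac{\mathsf G}{\kappa^3}\Big)\le N^{-2/3}|r|+2\theta\mathsf X .$$

2. If the derivative acts on $u^au^{a'}$ and the other field is $\Phi$, the bound is
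$$\sqrt{\mathsf I/\kappa N}\,\big(\sqrt{\mathsf A}+\mathsf G\big)^{1/2}\le2\sqrt\theta\,\mathsf X .$$

3. If the derivative acts on $u^au^{a'}$ and the other field is $Y$, the bound is $\sqrt{\mathsf{IY}/\kappa N}$, where $\mathsf Y=\sum_x\langle|u_x|^2|Y_{x+z'}|^2\rangle$. Applying (19) to $\mathsf Y$ itself bounds it by $N^{-2/3}+\mathsf X+\sqrt{\mathsf{IY}/\kappa N}$, up to the same factor. Thus $\mathsf Y$ is at most of order $N^{2/3}\mathsf X$, and this error is also of order $\sqrt\theta\,\mathsf X$.

Summing over the monomials yields

$$\sum_x\langle q_x\rangle+K\mathsf B_2\ge\frac{2h+Kn}N-C_\rho K\Big(\sqrt\theta\,\mathsf X+\frac{N^{-4/3}}\theta+N^{-2/3}|r|\Big).\tag{20}$$

**The gap.** Subtract $K$ times (17) from (20) and insert the result in (12). The terms $Kn/N$ cancel, leaving

$$\mathcal Q(u)\ge-2t+\mathsf I+\tfrac12\mathsf G+\Big(\frac{4\lambda K}{N_f}-C\Big)\mathsf A-K\big(C\sqrt\rho+C_\rho\sqrt\theta\big)\mathsf X-O(\epsilon^{4/3}).$$

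First choose $K$ so that the coefficient of $\mathsf A$ is at least $\frac12$. Then choose $\rho$, and after it $\theta$, so that $K(C\sqrt\rho+C_\rho\sqrt\theta)\le\frac12$. From now on these three are fixed, and constants may depend on them. We obtain

$$\mathcal Q(u)\ge\gamma\equiv-2t-C\epsilon^{4/3},\tag{21}$$

uniformly in $u$ and in large $L$.

In the range of part (a), with $\delta$ small and the constant there large, $\gamma\ge c(T-T_*)$. Appendix A then gives the stated exponential decay, together with

$$\mathrm{Var}\,F\le\frac1{N\gamma}\sum_x\langle|\partial_xF|^2\rangle .\tag{22}$$

Taking for $F$ the components of $\phi$ shows that $v=0$ and $\chi\le n/N\gamma$.

## V. Dynamical Symmetry Breaking below the Critical Temperature

The estimates of this section hold for all $|T-T_0|\le\delta$. We work in infinite volume and put $\eta_x=\Phi_x-\phi$. We write $\langle\cdot\rangle_\phi$ for the expectation conditioned on $\phi$, and $\|\cdot\|_p$ for the $L^p$ norm in the full measure.

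The conditional measure is translation invariant, and $\langle\eta_x\rangle_\phi=0$. Equation (19) holds for it with $\phi$ treated as a constant, because $\partial_y\phi=O(1/|\Lambda|)$.

The infrared bound of Appendix B shows that linear functions of $\eta$ have Gaussian tails, with

$$\Big\|\sum_xf_x\cdot\eta_x\Big\|_p^2\le\frac{C_p}N\int_k\frac{|\hat f(k)|^2}{k^2}.\tag{23}$$

In particular $\|\eta_x\|_p\le C_pN^{-1/2}$.

**Size of the constant mode.** Apply (17) with $u_x$ independent of $x$ and depending smoothly on $\phi$ alone. Then $\mathsf G=0$, and $\mathsf I\to0$ as $L\to\infty$. Since the function of $\phi$ is arbitrary,

$$|\phi|^4\le\langle|\Phi_0|^4\rangle_\phi\le C(N^{-1}+r^2)$$

almost surely. For small $\delta$ and large $N$ this gives $|\phi|\le\rho/4$. The event $\psi_y\ne1$ then requires $|\eta_y|>\rho/4$, and has probability $O(e^{-cN})$. We drop such boundary terms below, since they are smaller than all errors retained.

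With $F=1$, Eq. (19) gives $\langle\partial_0\mathcal S\rangle_\phi=0$. Expand this about $\Phi=\phi$ and use $|\phi\phi^\dagger\phi|\ge|\phi|^3/N_f$. For small $\rho$ the result is $|\phi|^3\le C\big(|r||\phi|+\langle|\eta_0|^3\rangle_\phi\big)$. Therefore

$$\|\phi\|_p+\|\Phi_x\|_p\le C_p\sqrt\epsilon .\tag{24}$$

**Moments of the fluctuations.** Subtracting its conditional mean from $\partial_y\mathcal S$, and using (23) and (24), we get $\zeta_y=2(E\eta)_y+O(\epsilon N^{-1/2})$ in every $L^p$ with $p<\infty$. Since $D_\kappa\ge0$ has sum $\kappa^{-2}$, it follows that

$$\eta=Y+\kappa^2D_\kappa\eta+O(\kappa^{-2}\epsilon N^{-1/2}).\tag{25}$$

Here $\kappa$ is again free. By (19),

$$\langle Y_x^a\eta_y^b\rangle_\phi=\frac{\delta_{ab}}{2N}D_\kappa(x-y),\qquad \langle Y^a_x\eta^b_y\eta^c_z\rangle_\phi=0,$$

and $|D_\kappa-D|\le C\kappa$ at every separation.

By (23), the second term in (25) has $L^p$ norm at most $C\sqrt{\kappa/N}$. With $\kappa=\epsilon^{2/5}$, Hölder's inequality gives

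$$\Big\|\langle\eta^a_x\eta^b_y\rangle_\phi-\frac{\delta_{ab}D(x-y)}{2N}\Big\|_2\le\frac{C\epsilon^{1/5}}N,\qquad \big\|\langle\eta^a_x\eta^b_y\eta^c_z\rangle_\phi\big\|_1\le\frac{C\epsilon^{1/5}}{N^{3/2}}.\tag{26}$$

The first estimate improves in $L^1$. The conditional spectral measure of $\eta$ is positive, and by (23) its average has density at most $C/Nk^2$. The second term of (25) therefore changes the conditional covariance by at most

$$\frac CN\int_k\frac{\kappa^2}{(E+\kappa^2)k^2}\le\frac{C\kappa}N$$

in $L^1$. With $\kappa=\epsilon^{1/3}$,

$$\Big\|\langle\eta^a_x\eta^b_y\rangle_\phi-\frac{\delta_{ab}D(x-y)}{2N}\Big\|_1\le\frac{C\epsilon^{1/3}}N .\tag{27}$$

**The minimal conditions.** Insert (24) and (26) in $\langle\partial_0\mathcal S\rangle_\phi=0$. The Gaussian parts of the moments reproduce the gradient of (7). Loops with six or more vertices contribute $O(\epsilon^{5/2})$. Thus $b_1=|\mathcal V'(\phi)|$ satisfies

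$$\langle b_1\rangle\le C\epsilon^{17/10}.\tag{28}$$

For a constant vector $u$ and a box $B$, Eq. (19) gives

$$0\le\frac N{|B|}\Big\langle\Big(\sum_{y\in B}u\cdot\zeta_y\Big)^2\Big\rangle_\phi=\frac1{|B|}\sum_{y,y'\in B}\langle u\cdot\mathcal S''_{yy'}u\rangle_\phi .$$

The dropped boundary terms are small uniformly in $B$. As $B$ grows, the right side tends to $\sum_y\langle u\cdot\mathcal S''_{0y}u\rangle_\phi$. By (24) and (27), this matrix equals $\mathcal V''(\phi)$ up to $O(\epsilon^{4/3})$ in $L^1$. Hence there is a function $b_2(\phi)\ge0$ with

$$\mathcal V''(\phi)\ge-b_2,\qquad \langle b_2\rangle\le C\epsilon^{4/3}.\tag{29}$$

Let $\sigma$ be any singular value of $\phi$. Varying $\sigma$ alone, we find

$$\sigma\,|4\lambda\sigma^2-2t|\le b_1,\qquad 12\lambda\sigma^2\ge2t-b_2 .\tag{30}$$

Averaging the second inequality gives

$$v^2\ge\frac{t-C\epsilon^{4/3}}{6\lambda}.\tag{31}$$

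This is the long-range order of part (b). Equations (21) and (31) locate the transition from the two sides with the same accuracy.

## VI. Critical Behavior of the Condensate, Susceptibility and Pion Decay Constant

**Vacuum expectation value.** Put $t_+=\max(t,0)$. If $\sigma^2\le b_1^{2/3}$, the second inequality in (30) bounds $t_+$ by $C(b_1^{2/3}+b_2)$. Otherwise the first gives $|4\lambda\sigma^2-2t|\le b_1^{2/3}$. In both cases

$$\Big|\sigma^2-\frac{t_+}{2\lambda}\Big|\le C\big(b_1^{2/3}+b_2\big).$$

By (28), (29) and Jensen's inequality, the mean of the right side is $O(\epsilon^{17/15})$. This proves the first statement in (c).

**Quark condensate.** Put $W=|\Lambda|^{-1}\sum_x\partial_x\ln\det(1+GM)$. The second derivative of the logarithm contributes only $O(1/|\Lambda|)$ to (3), so

$$\mathcal C^2=\lim_{L\to\infty}\frac{N^2\langle|W|^2\rangle}{N_fa_t^2}.$$

By (5) and (24), $W=2(a_t\mu^2-r)\phi+O(\epsilon^{3/2})$ in $L^2$. This proves the second statement in (c). In the range of (b) we have $v\gg\epsilon^{3/2}$, so $\mathcal C>0$. In the range of (a), symmetry gives $\langle W\rangle=0$ and (22) gives a variance $O(1/|\Lambda|)$, so $\mathcal C=0$.

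**Susceptibility.** In the range of (a) we have $\phi=0$. Consider $\sum_{y\in B}\Phi^a_y$ and $\sum_{y\in B}\zeta^a_y$ for a large box. Their covariance per site is $1/N$ by (19). Their variances per site tend to $\chi/n$ and $(-2t+O(\epsilon^{4/3}))/N$. The Cauchy–Schwarz inequality gives

$$\frac n{N\chi}\le-2t+C\epsilon^{4/3}.$$

The opposite bound follows from (21) and (22). This completes (a).

**Pion decay constant.** The infrared bound gives $\Gamma(k)\le C/N\mathbf k^2$. For a lower bound we use Mermin's inequality [19] in finite volume, at small $\mathbf k\ne0$. Let $X$ generate the axial rotation $\delta\Phi_x=i\cos(k\cdot x)\Phi_x$, which preserves the integration domain and its volume element. Then $\langle XF\rangle=N\langle F\,X\mathcal S\rangle$, and hence

$$\langle XF\rangle^2\le N\langle F^2\rangle\langle X^2\mathcal S\rangle .$$

Each term of $\mathcal S$ is invariant under constant rotations. The decay of the loops therefore gives $|X^2\mathcal S|\le C\mathbf k^2\sum_x|\Phi_x|^2$.

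Choose $F=\sum_x\cos(k\cdot x)\,(i\hat\phi)\cdot\Phi_x$, with $\hat\phi=\phi/\sqrt{|\phi|^2+v_*^2}$. Then $\langle F^2\rangle\le\frac12|\Lambda|\Gamma(k)$, and

$$\langle XF\rangle=\tfrac12|\Lambda|\langle\hat\phi\cdot\phi\rangle+O(\Gamma(k)/v_*).$$

The last term comes from varying $\hat\phi$ and is negligible as $L\to\infty$. Thus

$$\Gamma(k)\ge\frac{c\,\langle\hat\phi\cdot\phi\rangle^2}{N\mathbf k^2\langle|\Phi_0|^2\rangle}.$$

For $T\le T_*-1/N$, $v_*^2$ is comparable to $\epsilon$. Part (c) then gives $\langle\hat\phi\cdot\phi\rangle\ge cv_*$, and (24) gives $\langle|\Phi_0|^2\rangle\le Cv_*^2$. So $N\mathbf k^2\Gamma(k)$ lies between two positive constants. By (4), $f_\pi^2$ is comparable to $Nv^2$. This proves (d) and completes the proof of the theorem.

## VII. Conclusions and Remarks

We have located the chiral transition of the regularized NJL model to first order beyond the gap equation, for any number of flavors and without truncating the quark or meson loops. Meson fluctuations strictly lower the critical temperature. In particular, the symmetry is already restored at the mean-field temperature $T_0$.

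The exponent $1/2$ found in Ref. [2] for $v$ and $f_\pi$ is now established for $1/N_c\le T_*-T\ll1$. With a temperature-independent coupling, the condensate is proportional to $v$ rather than $v^3$. The combination $\mathcal C/f_\pi^2$, which multiplies the quark mass in the formula for $m_\pi^2$ in Ref. [2], grows as $(T_*-T)^{-1/2}$ in this range. Such growth is expected of a screening mass [20], so it gives no reason to modify the coupling.

The result has three limitations:

- It is proved at fixed lattice cutoff, with $Z>0$ and a bounded auxiliary field. The coefficient $T_1$ depends on the lattice and on $Z$.
- We have not estimated $N_0$, so we make no numerical prediction for $N_c=3$.
- The order of the transition inside the window remains open. Part (c) shows that any jump of $v^2$ there is $O(N_c^{-17/15})$. Scaling arguments [8] suggest that the true critical region has width of order $N_c^{-2}$, so our error exponents are probably not optimal.

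## Appendix A: Brief Outline on the Helffer–Sjöstrand Estimate

We adapt Ref. [16] to a product of balls. Let

$$\mathcal L_x=-N^{-1}\partial_x^2+\partial_x\mathcal S\cdot\partial_x,\qquad \mathcal L=\sum_x\mathcal L_x,$$

with Neumann conditions. For smooth $f$ obeying these conditions, put $u_x=\partial_xf$. Then $\partial_x\mathcal Lf=\mathcal Lu_x+\sum_y\mathcal S''_{xy}u_y$.

On a face $|\Phi_y|=\rho$ with $y\ne x$, the normal derivative of $u_x$ vanishes. On the face $y=x$, differentiating the Neumann condition gives $u_x\cdot\partial_{\rm n}u_x=-|u_x|^2/\rho$. The boundary terms thus have a favorable sign.

Let $\tilde u_x=e^{\beta|x|}u_x$ with $0\le\beta\le\alpha$, and let $\|\tilde u\|^2=\sum_x\langle|\tilde u_x|^2\rangle$. Two integrations by parts give

$$N\sum_xe^{2\beta|x|}\langle\mathcal L_xf\,\mathcal Lf\rangle\ge\frac1N\sum_{x,y}\langle|\partial_y\tilde u_x|^2\rangle+\sum_{x,y}\cosh(\beta|x|-\beta|y|)\langle\tilde u_x\cdot\mathcal S''_{xy}\tilde u_y\rangle .$$

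By (21) and the decay of the loops, the right side is at least $(\gamma-C\beta^2)\|\tilde u\|^2$. Products of Neumann eigenfunctions of the ball span a core for $\mathcal L$, so the inequality extends to its whole domain.

Now solve $\mathcal Lf=F-\langle F\rangle$. The left side becomes $\sum_xe^{2\beta|x|}\langle u_x\cdot\partial_xF\rangle$. For any $F'$ we also have

$$\mathrm{Cov}(F,F')=\frac1N\sum_x\langle u_x\cdot\partial_xF'\rangle .$$

The choice $\beta=0$ gives (22). The choice $F=\Phi_0^a$ and $\beta^2=\gamma/2C$ gives $\|\tilde u\|\le2/\gamma$, and hence

$$|\langle\Phi^a_0\Phi^b_x\rangle|\le\frac2{N\gamma}\,e^{-\beta|x|}.$$

## Appendix B: Derivation of the Infrared Bound

Cut the lattice into halves $\Lambda_\pm$ by two planes bisecting links in direction 1. The other directions are treated in the same way. Place the antiperiodic sign on one cut, and identify the halves by reflection.

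Let $H(\Phi)$ be $\gamma_1(\gamma\cdot\nabla^s+M)$ restricted to $\Lambda_+$. Let $\Phi_\pm$ be the fields on the two halves, and let $P$ project on the sites next to the cuts. Since $M^\dagger\gamma_1=\gamma_1M$,

$$\gamma_1(\gamma\cdot\nabla^s+M)=\begin{pmatrix}H(\Phi_-)^\dagger&\xi_1P/2\\-\xi_1P/2&H(\Phi_+)\end{pmatrix}.$$

The Schur complement and Cauchy–Binet formulas give

$$\det(\gamma\cdot\nabla^s+M)=\sum_{|A|=|B|}\Big(\frac{\xi_1}2\Big)^{2|A|}F_{AB}(\Phi_+)\,\overline{F_{AB}(\Phi_-)} .$$

Here $A,B$ are sets of indices next to the cuts, and $F_{AB}=\det H\,\det(H^{-1})_{AB}$ is, up to sign, a minor of $H$. The determinant is therefore a positive definite kernel in $(\Phi_+,\Phi_-)$, and so is its $N$th power.

The rest is the argument of Ref. [17]. Let $\mathcal Z[b]$ be the partition function with $\nabla\Phi$ replaced by $\nabla\Phi-b$, for a link field $b$. Write the factors on the cut links as Fourier transforms of Gaussians. The Cauchy–Schwarz inequality gives

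$$\mathcal Z[b]^2\le\mathcal Z[b_+]\,\mathcal Z[b_-],$$

where $b_\pm$ are the reflected extensions of $b$ from $\Lambda_\pm$ and vanish on the cuts.

Among the maximizers of $\mathcal Z[b]$, choose one with the fewest nonzero links. Cutting through a nonzero link would produce a maximizer with fewer, so $b=0$ is a maximizer. Taking $b$ to be a gradient gives

$$\Big\langle\exp\sum_xf_x\cdot\Phi_x\Big\rangle\le\exp\frac{f\cdot(-\nabla^2)^{-1}f}{4Na_tZ}\qquad\text{for }\sum_xf_x=0 .$$

Subtracting the mean of $f$ and letting $L\to\infty$ yields the Gaussian tails and (23).

## Appendix C: Sign of the Shift

Let $\tilde g_\mu$ be the Fourier transform of $-is_\mu/s^4$. Then (8) reads

$$h=4N_f\sum_xD(x)\,g(x)\cdot\tilde g(x).$$

Since $J\ge0$, $D$ is a multiple of the Green function of an irreducible transient random walk. Hence $D(x)>0$.

Write $s^{-2}=\int_0^\infty e^{-\tau s^2}d\tau$ and $s^{-4}=\int_0^\infty\tau e^{-\tau s^2}d\tau$. Then $g_\mu$ and $\tilde g_\mu$ are integrals, with positive weights, of the same function

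$$-\nabla^s_\mu\prod_\nu K_\nu(\tau,x_\nu),$$

where $K_\nu$ is a one-dimensional heat kernel supported on even sites. We claim that the sign of this function does not depend on $\tau$.

In the spatial directions, $K_\nu$ is positive and decreases with $|x_\nu|$ on the even sites. In the time direction, put $d_j=K_0(\tau,2j)-K_0(\tau,2j+2)$ for $0\le j<N_t/2$. These differences obey the discrete heat equation with $d_{-1}=-d_0$ and $d_{N_t/2}=-d_{N_t/2-1}$. That evolution preserves positivity, and the initial values are nonnegative. So $K_0$ is nonincreasing along the even sites from 0 to $N_t$. It is also odd about $N_t/2$, which fixes its sign and proves the claim.

It follows that $g_\mu(x)\tilde g_\mu(x)\ge0$ for every $x$ and $\mu$. Since $\sum_xg\cdot\tilde g=\lambda>0$, we conclude that

$$0<h\le4N_f\lambda D(0).$$

## References

[1] Y. Nambu and G. Jona-Lasinio, Phys. Rev. **122**, 345 (1961).

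[2] D. Huang and Y.-L. Wu, *Chiral Thermodynamic Model of QCD and its Critical Behavior in the Closed-Time-Path Green Function Approach*, arXiv preprint (October 2011).

[3] D. Blaschke et al., arXiv:nucl-th/9511003.

[4] W. Florkowski and W. Broniowski, arXiv:hep-ph/9605315.

[5] M. Oertel, M. Buballa and J. Wambach, arXiv:hep-ph/0008131.

[6] D. Müller, M. Buballa and J. Wambach, arXiv:1002.4252.

[7] J. Berges, D.-U. Jungnickel and C. Wetterich, Phys. Rev. D **59**, 034010 (1999).

[8] J. B. Kogut, M. A. Stephanov and C. G. Strouthos, arXiv:hep-lat/9805023.

[9] S. Caracciolo, B. M. Mognetti and A. Pelissetto, arXiv:hep-lat/0601018.

[10] R. D. Pisarski and F. Wilczek, Phys. Rev. D **29**, 338 (1984); A. Pelissetto and E. Vicari, Phys. Rev. D **88**, 105018 (2013).

[11] M. Salmhofer and E. Seiler, Commun. Math. Phys. **139**, 395 (1991).

[12] Y. Goto and T. Koma, arXiv:2209.06031 and arXiv:2310.15922.

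[13] C. Kopper, J. Magnen and V. Rivasseau, Commun. Math. Phys. **169**, 121 (1995).

[14] S. Fabbri and L. Goller, arXiv:2606.13075.

[15] D. Brydges, J. Fröhlich and A. Sokal, Commun. Math. Phys. **91**, 141 (1983).

[16] B. Helffer and J. Sjöstrand, J. Stat. Phys. **74**, 349 (1994).

[17] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[18] J. Bricmont, J.-R. Fontaine, J. L. Lebowitz, E. H. Lieb and T. Spencer, Commun. Math. Phys. **78**, 545 (1981).

[19] N. D. Mermin, J. Math. Phys. **8**, 1061 (1967).

[20] D. T. Son and M. A. Stephanov, arXiv:hep-ph/0111100.
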